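\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Hydrodynamic limit at arbitrary mass loading]{Hydrodynamic limit of the Vlasov--Fokker--Planck--Navier--Stokes equations at arbitrary mass loading}
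\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the diffusive limit of Brownian particles in an incompressible viscous fluid on the two- and three-dimensional torus. Let $\e^2$ be the relaxation time and $\kappa$ the ratio of particle mass to fluid mass. Previous results concern the light-particle regime $\kappa=\e^2$, where the particles become passive. We prove one error estimate for all $\e^2\le\kappa\le\kappa_*$, with $\kappa_*$ arbitrary. For fixed $\kappa>0$ it gives a rigorous derivation of the Kazhikhov--Smagulov equations for mixtures, with viscosity $\mu+\kappa n/2$, where $n$ is the particle density. The estimate applies to every finite-energy weak solution starting near a smooth local Maxwellian, which may be large and need not satisfy Darcy's law. It holds while the limit is smooth, and uniformly for all times in dimension two. For $\kappa=\e^2$ it gives second-order convergence in strong norms. It also shows that the Euler--Navier--Stokes closure has the wrong limit for every fixed $\kappa>0$. Finally, we justify the light-particle limit in three dimensions for arbitrary data of finite energy and entropy, with a Leray solution in the limit.
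\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the models}
Let $d\in\{2,3\}$, $x\in\T^d$ and $v\in\R^d$. We consider the Vlasov--Fokker--Planck--Navier--Stokes (VFP-NS) system
\begin{equation}\label{VFP}
\left\{\begin{aligned}
&\partial_tf+\frac1\e v\cdot\nabla_xf=\frac1{\e^2}\dv_v\big((v-\e u)f+\nabla_vf\big),\\
&\partial_tu+u\cdot\nabla u+\nabla P=\mu\Delta u+\lambda\int_{\R^d}\Big(\frac v\e-u\Big)f\,dv,\qquad \lambda:=\frac{\kappa}{\e^2},\\
&\dv u=0 .
\end{aligned}\right.
\end{equation}
A particle has velocity $v/\e$, relaxation time $\e^2$ and unit diffusivity, and the fluid has viscosity $\mu>0$. When $f$ has unit mass, $\kappa$ is the \emph{mass loading}, that is, the mass of the particles divided by the mass of the fluid.

The choice $\kappa=\e^2$ is the light-particle regime of Goudon, Jabin and Vasseur \cite{GJV1}. Its limit is the Kramers--Smoluchowski--Navier--Stokes (KS-NS) system
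\begin{equation}\label{KSNS}
\partial_tn+U\cdot\nabla n=\Delta n,\qquad \partial_tU+U\cdot\nabla U+\nabla P=\mu\Delta U,\qquad \dv U=0 .
\end{equation}
The isothermal Maxwellian closure of \eqref{VFP} is the Euler--Navier--Stokes (E-NS) system
\begin{equation}\label{ENS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho W)=0,\qquad \e^2\big(\partial_t(\rho W)+\dv(\rho W\otimes W)\big)+\nabla\rho=\rho(u-W),\\
&\partial_tu+u\cdot\nabla u+\nabla P=\mu\Delta u+\lambda\rho(W-u),\qquad\dv u=0 .
\end{aligned}\right.
\end{equation}
For $\kappa=\e^2$ and small data, Fei, Shou and Tang \cite{FST} showed that \eqref{ENS} also converges to \eqref{KSNS}.

In \eqref{KSNS} the fluid does not feel the particles. Now $(\lambda f,u)$ solves the light-particle system whenever $(f,u)$ solves \eqref{VFP}. Increasing $\kappa$ therefore amounts to taking particle data of size $\lambda\to\infty$. We prove that at the size $\lambda\sim\e^{-2}$ the coupling survives, and that the limit is
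\begin{equation}\label{KS}
\left\{\begin{aligned}
&\partial_tn+U\cdot\nabla n=\Delta n,\qquad \dv U=0,\\
&(1+\kappa n)(\partial_tU+U\cdot\nabla U)-\kappa(\nabla n\cdot\nabla)U+\nabla P=\mu\Delta U+\kappa\dv(nA).
\end{aligned}\right.
\end{equation}
Here $A_{ik}=\frac12(\partial_kU_i-\partial_iU_k)$, $S_{ik}=\frac12(\partial_kU_i+\partial_iU_k)$ and $(\dv B)_i=\partial_kB_{ik}$. With the mixture density $\varrho=1+\kappa n$ and a new pressure $P'$, the momentum equation reads
\[
\varrho(\partial_tU+U\cdot\nabla U)-(\nabla\varrho\cdot\nabla)U-(U\cdot\nabla)\nabla\varrho+\nabla P'=\dv\big((2\mu+\kappa n)S\big).
\]
Thus \eqref{KS} is the Kazhikhov--Smagulov system \cite{KaSm} with viscosity $\mu+\kappa n/2$. It reduces to \eqref{KSNS} when $\kappa=0$.

\subsection{State of the art}\

\smallskip\noindent\textbf{Light particles.} The limit from \eqref{VFP} to \eqref{KSNS} was proved by compactness on $\T^2$ in \cite{GJV1}. Choi and Jung \cite{CJ} made it quantitative for weak solutions on $\T^2$ and $\R^2$, on bounded time intervals and for well-prepared data. Their rates are $O(\e)$ in strong norms and $O(\e^2)$ in negative Sobolev norms. Both works use the Trudinger--Moser inequality, which restricts them to $d=2$. For strong solutions, Fang, Qi and Wen \cite{FQW} treated small smooth data. Li and Wen \cite{LW} treated large smooth data on $\R^2$, with vacuum and an initial layer, and obtained the rate $O(\e)$ in $L^\infty$ for all times. The kinetic limit for data of low regularity is left as a problem in \cite{FST}.

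\smallskip\noindent\textbf{Other closures and scalings.} System \eqref{ENS} was derived from a kinetic model with an additional alignment force in \cite{CCK}. In the fine-particle regime \cite{GJV2,FLQW} the particles have a mass of order one but their diffusivity vanishes, and the limit is the inhomogeneous Navier--Stokes system.

\smallskip\noindent\textbf{Mixture models.} Kazhikhov--Smagulov systems are usually obtained by postulating Fick's law. Bresch, Essoufi and Sy \cite{BES} found that special density-dependent stresses give an energy identity with no restriction on the diffusion; see also \cite{BGZ,Liao}. System \eqref{KS} has such a structure. Goudon and Vasseur \cite{GV} obtained related mixture models from a kinetic--fluid description by formal asymptotics. We know of no earlier convergence proof from a kinetic--fluid system to a model of this kind.

\subsection{Contributions, difficulties and main ideas}
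Theorem \ref{thm1} justifies \eqref{KS} for every loading. This is the regime between those of \cite{GJV1} and \cite{GJV2}, in which diffusion and inertia of the particles both persist. Corollary \ref{cor} shows that neither \eqref{KSNS} nor \eqref{ENS} describes it. Theorem \ref{thm2} treats the low-regularity problem for $\kappa=\e^2$ in the energy class, including $d=3$.

There are two difficulties. First, the entropy enters the energy of \eqref{VFP} with the large weight $\lambda$. A velocity error of size $\eta$ produces a density error of size $\eta$, hence a weighted relative entropy of size $\lambda\eta^2$. The usual relative entropy \cite{Yau,GJV2,CJ} therefore only leads to a Gr\"onwall factor $e^{Ct\sqrt\lambda}$. We remove this loss by comparing $f$ with a state whose density is transported by the \emph{actual} fluid velocity, smoothed at the length
\begin{equation}\label{ell}
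\ell:=\lambda^{-1/2}=\e/\sqrt\kappa .
\end{equation}
Second, for $d=3$ an $L\log L$ density cannot be multiplied by an $H^1$ velocity. We truncate the cross term of the relative entropy, so that the velocity error only meets bounded functions.

\subsection{Main results}
The measure on $\T^d=(\R/2\pi\mathbb Z)^d$ is normalized, $\|\cdot\|$ is the $L^2(\T^d)$ norm, and $\cP$ is the Leray projector. We set
\[
M(v)=(2\pi)^{-d/2}e^{-|v|^2/2},\qquad H(f|F)=\iint\Big(f\log\frac fF-f+F\Big)dx\,dv .
\]
A \emph{weak solution} of \eqref{VFP} is a distributional solution with $0\le f\in C_w([0,\infty);L^1)$, $u\in C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ and $fu\in L^1_{\rm loc}$, such that for all $t\geq0$
\begin{equation}\label{energy}
\lambda H(f(t)|M)+\tfrac12\|u(t)\|^2+\int_0^t\Big(\lambda\iint f|p|^2+\mu\|\nabla u\|^2\Big)\le\lambda H(f_0|M)+\tfrac12\|u_0\|^2<\infty,
\end{equation}
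where $p$ is defined by $\e fp=\nabla_vf+(v-\e u)f$. Weak solutions exist if $u_0\in L^2$ is divergence free, $H(f_0|M)<\infty$ and $f_0\in L^q$ for some $q>1$. See \cite[Theorem 1.5 and Remark 1.8]{DH}, where the constants are set to one, and \cite{CKL} for the whole space.

Fix $\kappa_*\ge1$ and $\kappa_0\in[0,\kappa_*]$. Fix also a smooth density $n_0>0$ with $\int n_0=1$, a smooth particle velocity $W_0$, and a smooth divergence-free fluid velocity $u_0^*$. Let $U_0$ be the unique divergence-free field with
\begin{equation}\label{U0}
\cP\big((1+\kappa_0n_0)U_0\big)=\cP(u_0^*+\kappa_0n_0W_0).
\end{equation}
It is smooth. We make the following assumption.
\begin{itemize}
\item[(H)] $(n,U)$ is a smooth solution on $[0,T)$, $0<T\le\infty$, of \eqref{KS} with $\kappa=\kappa_0$ and data $(n_0,U_0)$. For some $\gamma\in(0,\frac12]$, the pair $(n-1,U)$ and each of its derivatives are $O(e^{-\gamma t})$, uniformly in $x$.
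\end{itemize}
Any solution which is smooth on a compact interval $[0,T]$ satisfies (H). For $d=3$ and $\kappa_0=0$, it is classical that (H) holds with $T=\infty$ whenever $U$ is a global smooth Navier--Stokes flow of mean zero. For $d=2$ no assumption is needed.

\begin{prop}\label{prop2d}
Let $d=2$ and $\int(1+\kappa_0n_0)U_0=0$. Then {\rm(H)} holds with $T=\infty$.
\end{prop}

The condition on the total momentum can be arranged by a Galilean change of frame.

We do not require Darcy's law $W_0=U_0-\nabla\log n_0$, so there is an initial layer. Let $V(s,x)$ solve
\begin{equation}\label{layer}
\partial_sV=\widetilde U-V,\qquad \widetilde U:=-\kappa\cP(n_0V),\qquad V|_{s=0}=W_0+\nabla\log n_0-U_0 .
\end{equation}
We shall see that $V$ decays exponentially in $s$. Evaluating $V$ and $\widetilde U$ at $s=t/\e^2$, put
\[
U^\e=U+\widetilde U,\qquad W^\e=U-\nabla\log n+V,\qquad F^\e=n\,M(v-\e W^\e).
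\]
The initial error is measured by
\begin{equation}\label{delta}
\delta:=\lambda H\big(f_0\,\big|\,n_0M(v-\e W_0)\big)+\|u_0-u_0^*\|^2+\kappa\e^2+|\kappa-\kappa_0|^2 .
\end{equation}

\begin{theorem}\label{thm1}
Let $d\in\{2,3\}$ and assume {\rm(H)}. There are $c,C>0$, depending only on $\mu$, $\kappa_*$, $(n_0,W_0,u_0^*)$ and the bounds in {\rm(H)}, with the following property. If
\[
0<\e\le1,\qquad \e^2\le\kappa\le\kappa_*,\qquad \delta\le c\,\e/\sqrt\kappa ,
\]
then every weak solution of \eqref{VFP}, with particle flux $J=\e^{-1}\int vf\,dv$, satisfies
\begin{equation}\label{main}
\sup_{0\le t<T}\Big(H(f|F^\e)+\|u-U^\e\|^2+\kappa\|J-nW^\e\|_{L^1}^2\Big)+\int_0^T\|\nabla(u-U^\e)\|^2dt\le C\delta .
\end{equation}
\end{theorem}

\begin{remark}
Take $f_0=n_0M(v-\e W_0)$ and $u_0=u_0^*$. In both cases below the condition on $\delta$ holds for small $\e$.

(i) If $\kappa=\kappa_0>0$, then $\delta=\kappa\e^2$. Outside the initial layer, $(f,J,u)$ converges to $(nM,\,nU-\nabla n,\,U)$ at the rate $O(\e)$ in $L^1\times L^1\times L^2$. Neither the loading nor the data have to be small.

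(ii) If $\kappa/\e^2\geq 1$ is fixed and $\kappa_0=0$, then $\delta\lesssim\e^4$. By the Csisz\'ar--Kullback inequality,
\[
\Big\|\int f\,dv-n\Big\|_{L^\infty(0,T;L^1)}+\|u-U\|_{L^\infty(0,T;L^2)}+\|\nabla(u-U)\|_{L^2(0,T;L^2)}\le C\e^2 .
\]
This is the second-order rate of \cite{CJ}, now in strong norms, for $d=3$ as well, and with $T=\infty$ allowed.
\end{remark}

\begin{cor}\label{cor}
Fix $\kappa>0$ and let $f_0=M$, $u_0=\sin(x_2)e_1$. For $t>0$, the velocity of any weak solution of \eqref{VFP} converges in $L^2$, as $\e\to0$, to
\begin{equation}\label{shear}
\frac1{1+\kappa}\exp\Big(-\frac{\mu+\kappa/2}{1+\kappa}\,t\Big)u_0 .
\end{equation}
The E-NS system \eqref{ENS} with the corresponding data $(1,0,u_0)$ has a global smooth solution whose fluid velocity converges to $\frac1{1+\kappa}\exp(-\frac{\mu t}{1+\kappa})u_0$. The KS-NS system gives $e^{-\mu t}u_0$.
\end{cor}

\begin{remark}
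In $L^\infty(1,2;L^2)$, the distance between \eqref{shear} and $e^{-\mu t}u_0$ is of exact order $\kappa$ as $\kappa\to0$. Theorem \ref{thm1} with $\kappa_0=\kappa$ places $u$ within $C\sqrt\kappa\,\e$ of \eqref{shear}. Hence the term $|\kappa-\kappa_0|^2$ in \eqref{delta} is sharp, and so is the rate $\e^2$ in case (ii) when $\kappa/\e^2$ is a large constant.
\end{remark}

In the light-particle regime, convergence requires no regularity and no preparation. By a Leray solution we mean a weak solution $U\in C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ of the Navier--Stokes equations with $\frac12\|U(t)\|^2+\mu\int_0^t\|\nabla U\|^2\le\frac12\|U(0)\|^2$.

\begin{theorem}\label{thm2}
Let $d\in\{2,3\}$ and $\kappa=\e^2$. Let $(f^\e,u^\e)$ be weak solutions of \eqref{VFP} such that $u_0^\e\to u_0$ in $L^2$, $f^\e_0\to f_0$ in $L^1$ and $H(f_0^\e|M)\to H(f_0|M)<\infty$. Then every sequence $\e\to0$ has a subsequence along which, for all $0<\tau<T<\infty$,
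\[
u^\e\to U\ \text{ in }L^2(0,T;L^2),\qquad \sup_{\tau\le t\le T}\|f^\e(t)-n(t)M\|_{L^1}\to0 .
\]
Here $U$ is a Leray solution with datum $u_0$, and $n\in C([0,\infty);L^1)$ solves $\partial_tn+\dv(nU)=\Delta n$ with datum $\int f_0\,dv$. If the Leray solution is unique, in particular if $d=2$, the whole family converges.
\end{theorem}

\begin{remark}
Both theorems are for the torus. Theorem \ref{thm1} needs a smooth limit without vacuum, and Theorem \ref{thm2} gives no rate. They do not contain the whole-space results of \cite{CJ,LW}.
\end{remark}

\subsection{Strategies}
Let $y=x-\e v$ and $w=u-U^\e$. For $u=0$, the function $g(t,y)M(v)$ solves the kinetic equation exactly if $g$ solves the heat equation. We compare $f$ with $g(t,y)e^{\chi}M$, where $\chi$ is a smooth corrector and
\[
\partial_tg+(U+w_\ell)\cdot\nabla g=\Delta g .
\]
Here $w_\ell$ is $w$ restricted to frequencies at most $1/\ell$. The singular term of the relative entropy inequality contains the factor $\lambda\,w\cdot\nabla\log g$. The drift $w_\ell$ turns this factor into $\lambda\,(w(x)-w_\ell(y))\cdot\nabla\log g$. The difference $w(x)-w_\ell(y)$ has size $\ell\|\nabla w\|$, which is exactly the missing factor $\lambda^{-1/2}$. The price is that $g$ depends on the weak solution. We control $g-n$ by parabolic regularity, and all nonlinear errors come with a positive power of $\cE/\ell$, where $\cE$ is the modulated energy.

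Several tools are borrowed. The shift of the position by $\e v$ is classical for the Kramers equation; see \cite{Bl} for a related use. Renormalization goes back to DiPerna and Lions \cite{DL}, and the separate treatment of large values of $f/M$ is standard in hydrodynamic limits of the Boltzmann equation \cite{SR}.

\subsection{Outline of the paper}
Section \ref{S2} contains a chain rule and some entropy identities. Section \ref{S3} proves Theorem \ref{thm1} and Corollary \ref{cor}, Section \ref{S4} proves Theorem \ref{thm2}, and Appendix \ref{SA} proves Proposition \ref{prop2d}.

\section{Preliminaries}\label{S2}

We write $d\nu=M\,dx\,dv$, $\av{\cdot}=\int\cdot\,M\,dv$, $L=\Delta_v-v\cdot\nabla_v$ and $\cD=\partial_t+\e^{-1}v\cdot\nabla_x$. For a weak solution put $h=f/M$. Then
\begin{equation}\label{heq}
\cD f=\e^{-1}\dv_v(fp),\qquad \e^{-1}\nabla_vh=h(p+u),\qquad \int\Big(\frac v\e-u\Big)f\,dv=\av{hp}.
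\end{equation}
The mass of $f$ is conserved. For a function $k$ on $\T^d$, $k(y)$ means $k(x-\e v)$. Note that $\|k(y)\|_{L^q(\nu)}=\|k\|_{L^q}$.

\subsection{A chain rule}
\begin{lemma}\label{chain}
Let $B(t,x,v,h)$ be $C^1$, with $\partial_hB$ of class $C^1$ in $(v,h)$. Suppose that on bounded time intervals
\[
|B|+|\cD B|\le C(1+|v|)^N,\qquad (1+h)\big(|\partial_hB|+|\nabla_v\partial_hB|\big)+(1+h)^2|\partial_h^2B|\le C .
\]
Then for every weak solution, $t\mapsto\int B(t,x,v,h)\,d\nu$ is absolutely continuous and
\[
\frac d{dt}\int B\,d\nu=\int\Big(\cD B-\e^{-1}hp\cdot\nabla_v\partial_hB-h^2\partial_h^2B\;p\cdot(p+u)\Big)d\nu ,
\]
where $\cD$ and $\nabla_v$ act only on the explicit variables of $B$.
\end{lemma}

\begin{proof}
Since $H(f|M)$ is bounded, so is $\iint|v|^2f$. For a.e. $(t,x)$,
\[
\e^2\int f|p|^2dv=\int\Big(\frac{|\nabla_vf|^2}f+|v-\e u|^2f-2df\Big)dv .
\]
Hence $|\nabla_vf|^2/f$ is integrable on bounded time intervals. Let the index $\varsigma$ denote mollification at scale $\varsigma$ in $x$ and $\varsigma^2$ in $v$. Then $\cD f_\varsigma=\e^{-1}\dv_v(fp)_\varsigma+r_\varsigma$, with a commutator $r_\varsigma=O(\varsigma)$ in $L^1$. By Cauchy--Schwarz, $|(fp)_\varsigma|^2/f_\varsigma\le(f|p|^2)_\varsigma$, and the same holds with $\nabla_vf$ in place of $fp$. Dominated convergence gives
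\[
(fp)_\varsigma/\sqrt{f_\varsigma}\to\sqrt f\,p,\qquad \nabla_vf_\varsigma/\sqrt{f_\varsigma}\to\nabla_vf/\sqrt f\qquad\text{in }L^2 .
\]
Apply the classical chain rule to $B(t,x,v,f_\varsigma/M)$ times a cut-off in $v$. Since $h\partial_h^2B$ is bounded, we can let $\varsigma\to0$. The cut-off can then be removed, because $fp\in L^1$ and $h^2|\partial_h^2B||p||p+u|\le C(h|p|^2+|u|^2)$.
\end{proof}

\subsection{Entropy inequalities}
\begin{lemma}\label{ent}
{\rm(i)} $H(f|Fe^\Xi)\le2H(f|F)+2\iint F(\cosh\Xi-1)$.

{\rm(ii)} If $F\lesssim M$ and $H(f|F)\lesssim1$, then $\iint(1+|v|)|f-F|\lesssim H(f|F)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\eta(k)=k\log k-k+1$. We use $k\Xi\le\eta(k)+e^\Xi-1$ with $k=f/F$. Part (i) follows by applying this to $-\Xi$ in $H(f|Fe^\Xi)=H(f|F)-\iint f\Xi+\iint F(e^\Xi-1)$. The choice $\Xi=(1+|v|^2)/4$ gives $\iint(1+|v|^2)f\lesssim1$. Part (ii) then follows from $(\sqrt k-1)^2\le\eta(k)$ and Cauchy--Schwarz.
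\end{proof}

\subsection{Reference states}
Given $\Phi(t,x,v)$ and a vector field $\bar U(t,x)$, define
\begin{equation}\label{psiR}
\psi=\e^{-1}\nabla_v\Phi-\bar U,\qquad \cR=\cD\Phi-\e^{-1}(\dv_v\psi-v\cdot\psi)-(\psi+\bar U)\cdot\psi .
\end{equation}
Then $\cR$ is the defect of $Me^\Phi$ in the kinetic equation with drift $\bar U$:
\begin{equation}\label{defect}
\cD(Me^\Phi)=\e^{-1}\dv_v(Me^\Phi\psi)+Me^\Phi\cR .
\end{equation}
Suppose that $\Phi=\phi(t,y)+\chi(t,x,v)$. Let $\xi$ and $\cR_\chi$ be the quantities \eqref{psiR} associated with $\chi$ alone. The two terms $\e^{-1}v\cdot\nabla\phi(y)$ in $\cR$ cancel, and we obtain the exact formulas
\begin{equation}\label{shift}
\psi=\xi-\nabla\phi(y),\qquad
\cR=\big(\partial_t\phi-\Delta\phi-|\nabla\phi|^2\big)(y)+(2\xi+\bar U)\cdot\nabla\phi(y)+\cR_\chi .
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{S3}

In this section $\bar U=U^\e$, and constants have the dependence stated in the theorem. Note that $\lambda\ge1$ and $\e\lesssim\ell\le1$. Put
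\[
a(t)=e^{-\gamma t},\qquad a_\e(t)=e^{-t/(2\e^2)},\qquad m=a+\e^{-2}a_\e .
\]
Then $a_\e\le a$, $a_\e\le\e^2m$ and $\int_0^\infty m\lesssim1$. A function of $(t,x,v)$ is called $O(q(t))$ if it is bounded by $Cq(t)(1+|v|)^N$ for some fixed $C,N$.

\subsection{Step 1: The approximate solution}
Testing \eqref{layer} with $n_0V$ gives
\[
\frac12\frac d{ds}\int n_0|V|^2+\int n_0|V|^2+\kappa\|\cP(n_0V)\|^2=0 .
\]
The derivative $\partial^\alpha V$ solves the same equation with the lower-order source $-\kappa\cP[\partial^\alpha,n_0]V$. By induction, $V$ and all its derivatives are bounded by $Ce^{-3s/4}$. We also have
\begin{equation}\label{layer2}
\partial_s\widetilde U=\kappa\cP\big(n_0(V-\widetilde U)\big),\qquad U^\e(0)=u_0^*+(\kappa_0-\kappa)\cP(n_0V(0)),
\end{equation}
the second identity being a consequence of \eqref{U0}.

Define
\[
\chi_2=-\tfrac12v\cdot Sv,\qquad Q=v\cdot\big(\partial_tU-(\nabla\log n\cdot\nabla)U+SU\big)-\tfrac12(v\cdot\nabla)^2(v\cdot U).
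\]
Since $Q$ is an odd cubic polynomial in $v$, there is a unique odd cubic polynomial $\chi_3$ with $L\chi_3=Q$. From $Lv=-v$ and $\dv U=0$ we get
\begin{equation}\label{chi3}
-\av{\nabla_v\chi_3}=\av{vQ}=\partial_tU-(\nabla\log n\cdot\nabla)U+SU-\tfrac12\Delta U .
\end{equation}
Fix a smooth cut-off $\omega$, equal to $1$ on $\{|v|\le1\}$ and to $0$ on $\{|v|\ge2\}$. Set
\[
\chi=\omega(\sqrt\e v)\big(\e v\cdot(U+V)+\e^2\chi_2+\e^3\chi_3\big),\qquad \xi=\e^{-1}\nabla_v\chi-U^\e,\qquad b=2\xi+U^\e(x)-U(y).
\]
By \eqref{shift}, the defect of $\log n(y)+\chi$ is $\bar\cR=b\cdot\nabla\log n(y)+\cR_\chi$. We also need the fluid residual and the drag exerted by a state $k(y)e^\chi M$:
\[
\cF=\partial_tU^\e+U^\e\cdot\nabla U^\e-\mu\Delta U^\e,\qquad \Gamma[k]=\big\langle e^\chi\big(k(y)\xi-\nabla k(y)\big)\big\rangle .
\]
The operator $\Gamma$ is linear, and
\begin{equation}\label{Gamma}
\Gamma[k]=-\nabla\av{k(y)}+\av{e^\chi k(y)\xi}-\av{(e^\chi-1)\nabla k(y)} .
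\end{equation}

\begin{lemma}\label{approx}
We have
\begin{gather}
|\chi|+|\xi|+|U^\e|+|\nabla U^\e|\lesssim a,\label{ap1}\\
\chi=\e v\cdot(U+V)+O(\e^2a),\qquad \xi=-\e Sv+O(\e^2m),\qquad b=O(\e m),\label{ap2}\\
\bar\cR=O(\e^2m),\label{ap3}\\
\|\cP(\lambda\Gamma[n]-\cF)\|\lesssim(\kappa\e+|\kappa-\kappa_0|)\,m .\label{ap4}
\end{gather}
\end{lemma}

\begin{proof}
Bound \eqref{ap1} holds because $|v|\le2\e^{-1/2}$ on the support of $\chi$. For $|v|\ge\e^{-1/2}$, all functions under consideration are $O(\e^{-1}a)$. They are then $O(\e^ja)$ for every $j$, since $1\le\e|v|^2$. So we may compute with $\omega=1$, in which case
\[
\xi=V-\widetilde U-\e Sv+\e^2\nabla_v\chi_3,\qquad b=-\e\nabla(v\cdot U)+O(\e^2a+a_\e).
\]
This gives \eqref{ap2}. Using $\operatorname{tr}S=0$, the three terms of $\cR_\chi$ are
\begin{align*}
\cD\chi&=\e^{-1}v\cdot\partial_sV+v\cdot Sv+\e(v\cdot\partial_tU+v\cdot\nabla\chi_2)+O(\e^2a+a_\e),\\
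-\e^{-1}(\dv_v\xi-v\cdot\xi)&=\e^{-1}v\cdot(V-\widetilde U)-v\cdot Sv-\e L\chi_3,\\
-(\xi+U^\e)\cdot\xi&=\e U\cdot Sv+O(\e^2a+a_\e).
\end{align*}
The terms of order $\e^{-1}$ cancel by \eqref{layer}, and so do those of order $1$. Adding $b\cdot\nabla\log n(y)$, we find $\bar\cR=\e(Q-L\chi_3)+O(\e^2m)$. This is \eqref{ap3}.

Next we expand \eqref{Gamma}, using $\av{\chi_2}=0$:
\begin{align*}
\av{e^\chi n(y)\xi}&=n(V-\widetilde U)+\e^2\big(S\nabla n-nSU+n\av{\nabla_v\chi_3}\big)+O(\e^3a+\e a_\e),\\
-\av{(e^\chi-1)\nabla n(y)}&=\e^2\big((U\cdot\nabla)\nabla n-\tfrac12|U|^2\nabla n\big)+O(\e^3a+\e a_\e).
\end{align*}
Insert \eqref{chi3} and the identities
\begin{gather*}
2nSU+\tfrac12|U|^2\nabla n=nU\cdot\nabla U+\tfrac12\nabla(n|U|^2),\\
S\nabla n+(U\cdot\nabla)\nabla n+\tfrac12n\Delta U=\dv(nA)+\nabla(U\cdot\nabla n).
\end{gather*}
Since $(n-n_0)(V-\widetilde U)=O(\e^2a_\e)$, we obtain, up to a gradient,
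\[
\lambda\Gamma[n]=\lambda n_0(V-\widetilde U)+\kappa\cG+O(\kappa\e m),\qquad \cG:=-n(\partial_tU+U\cdot\nabla U)+(\nabla n\cdot\nabla)U+\dv(nA).
\]
On the other hand, \eqref{KS} and \eqref{layer2} give $\cF=\lambda n_0(V-\widetilde U)+\kappa_0\cG+O(\kappa a_\e)$, again up to a gradient. This proves \eqref{ap4}.
\end{proof}

\subsection{Step 2: The modulated energy inequality}
Let $(f,u)$ be a weak solution and $w=u-U^\e$. Let $w_\ell$ be the projection of $w$ on the Fourier modes of modulus at most $1/\ell$. It is divergence free, continuous in $t$ and smooth in $x$. Moreover,
\begin{equation}\label{well}
\|w_\ell\|_{L^3}\lesssim\ell^{-1/2}\|w\|,\qquad \|w_\ell(y)-w(x)\|_{L^2(\nu)}\lesssim\ell\|\nabla w\| .
\end{equation}
Let $g$ be the classical solution of
\[
\partial_tg+(U+w_\ell)\cdot\nabla g=\Delta g,\qquad g(0)=n_0,
\]
and set
\[
z=g-n,\qquad Z=(|z|+|\nabla z|)(y),\qquad \phi=\log g,\qquad \Phi=\phi(y)+\chi .
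\]
Both $g$ and $n$ stay between $\min n_0$ and $\max n_0$. Hence there is a constant $\Lambda$ such that
\begin{equation}\label{Phib}
|\Phi|\le\Lambda,\qquad |\nabla(\phi-\log n)(y)|\lesssim Z,\qquad |\Phi|+|\psi|\lesssim a+Z ,
\end{equation}
with $\psi$ and $\cR$ as in \eqref{psiR}. Formula \eqref{shift} gives $\av{e^\Phi\psi}=\Gamma[g]$ and the key cancellation
\begin{equation}\label{key}
w\cdot\psi-\cR=\big(w_\ell(y)-w(x)\big)\cdot\nabla\phi(y)+w\cdot\xi-b\cdot\nabla(\phi-\log n)(y)-\bar\cR .
\end{equation}

Let $K=e^{3\Lambda+3}$. Choose a smooth, nonincreasing, compactly supported $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,K]$ and $\Lambda|h\theta'(h)|\le\frac18$. This is possible because $\int^\infty dh/h=\infty$. Put $\beta(h)=\int_0^h\theta$, so that $h\theta\le\beta\lesssim1$. Below, $\theta$, $\theta'$ and $\beta$ are evaluated at $h=f/M$. Define
\[
\cH=H(f|M)+\int(e^\Phi-1-\Phi\beta)\,d\nu,\qquad \cE=\lambda\cH+\tfrac12\|w\|^2 .
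\]
Then $\cH=H(f|Me^\Phi)+\int\Phi(h-\beta)\,d\nu$. For $h>K$ we have $e^\Phi\eta(he^{-\Phi})\ge2(\Lambda+1)h$, while $|\Phi(h-\beta)|\le\Lambda h$. For $h\le K$ we have $\beta=h$ and $(h-e^\Phi)^2\lesssim e^\Phi\eta(he^{-\Phi})$. Therefore
\begin{equation}\label{coer}
\tfrac12H(f|Me^\Phi)\le\cH\le\tfrac32H(f|Me^\Phi),\qquad \int\Big(|\beta-e^\Phi|^2+|\beta-e^\Phi|^3+h\one_{h>K}\Big)d\nu\lesssim\cH .
\end{equation}

\begin{lemma}\label{rel}
Let $r=p-\theta\psi$. For $0\le t<T$,
\[
\cE(t)+\int_0^t\Big(\mu\|\nabla w\|^2+\lambda\int h|r|^2d\nu\Big)\le\cE(0)+\int_0^t\Big(I_1+I_2+I_3+\lambda\int\cN\,d\nu\Big),
\]
where
\begin{gather*}
I_1=\int(\lambda\Gamma[n]-\cF-w\cdot\nabla U^\e)\cdot w\,dx,\qquad I_2=\lambda\int\Gamma[z]\cdot w\,dx,\\
I_3=\lambda\int(\beta-e^\Phi)(w\cdot\psi-\cR)\,d\nu,\\
\cN=-(\beta-\theta^2h)|\psi|^2-(1-\theta)hp\cdot U^\e-(\beta-\theta h)u\cdot\psi+h^2\theta'\Phi\,p\cdot(p+u).
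\end{gather*}
\end{lemma}

\begin{proof}
Test the fluid equation with $U^\e$ and combine the result with \eqref{energy}. This yields
\begin{multline*}
\Big[\lambda H(f|M)+\tfrac12\|w\|^2\Big]_0^t+\mu\int_0^t\|\nabla w\|^2\\
\le-\int_0^t\Big(\lambda\int\big(h|p|^2+hp\cdot U^\e\big)d\nu+\int(\cF+w\cdot\nabla U^\e)\cdot w\,dx\Big).
\end{multline*}
By \eqref{defect}, $\frac d{dt}\int e^\Phi d\nu=\int e^\Phi\cR\,d\nu$. Lemma \ref{chain} with $B=\Phi\beta(h)$ gives
\[
\frac d{dt}\int\Phi\beta\,d\nu=\int\Big(\beta\,\cD\Phi-\theta hp\cdot(\psi+U^\e)-h^2\theta'\Phi\,p\cdot(p+u)\Big)d\nu .
\]
By \eqref{psiR}, \eqref{heq} and an integration by parts in $v$,
\[
\int\beta\,\cD\Phi\,d\nu=\int\Big(\beta\cR+\beta(\psi+U^\e)\cdot\psi-\theta h(p+u)\cdot\psi\Big)d\nu .
\]
Adding up, the integrand multiplying $\lambda\,d\nu$ is
\begin{multline*}
\big(-h|p|^2+2\theta hp\cdot\psi-\beta|\psi|^2\big)+(\theta hu-\beta U^\e)\cdot\psi\\
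-(1-\theta)hp\cdot U^\e-(\beta-e^\Phi)\cR+h^2\theta'\Phi\,p\cdot(p+u).
\end{multline*}
The first bracket equals $-h|r|^2-(\beta-\theta^2h)|\psi|^2$. In the second term,
\[
\theta hu-\beta U^\e=e^\Phi w+(\beta-e^\Phi)w-(\beta-\theta h)u .
\]
Since $\av{e^\Phi\psi}=\Gamma[n]+\Gamma[z]$, the lemma follows.
\end{proof}

\subsection{Step 3: Estimates of the remainders}
A weak solution need not have a continuous energy, so we work with the majorant
\[
Y(t)=\cE(0)+\int_0^tI,\qquad I:=|I_1|+|I_2|+|I_3|+\lambda\Big(\int\big(\cN-\tfrac12h|r|^2\big)d\nu\Big)_+ .
\]
For fixed $\e$ the function $I$ is locally integrable, so $Y$ is continuous and nondecreasing. By Lemma \ref{rel},
\begin{equation}\label{Y}
\lambda\cH(t)+\tfrac12\|w(t)\|^2+\mu\int_0^t\|\nabla w\|^2\le Y(t).
\end{equation}
In this step we assume that
\begin{equation}\label{boot}
Y\le c_1\ell\quad\text{on }[0,t_*],
\end{equation}
where $c_1\le1$ is a small constant, and we work on $[0,t_*]$.

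\begin{lemma}\label{zlem}
If $c_1$ is small enough, then
\[
\|z(t)\|_{H^1}^2+\int_0^te^{\gamma\tau}\|z\|_{H^2}^2\,d\tau\lesssim\int_0^taY\,d\tau\lesssim Y(t).
\]
In particular, $\int_0^{t_*}\|z\|_{H^2}\lesssim1$.
\end{lemma}

\begin{proof}
The function $z$ has mean zero, vanishes at $t=0$, and solves
\[
\partial_tz-\Delta z=-U\cdot\nabla z-w_\ell\cdot\nabla n-w_\ell\cdot\nabla z .
\]
By \eqref{well}, $\|w_\ell\cdot\nabla z\|\le\|w_\ell\|_{L^3}\|\nabla z\|_{L^6}\lesssim\sqrt{c_1}\|\Delta z\|$. Testing with $-\Delta z$ gives
\[
\frac d{dt}\|\nabla z\|^2+\|\Delta z\|^2\lesssim a^2(\|\nabla z\|^2+Y).
\]
Multiply by $e^{\gamma t}$, use $\|\nabla z\|\le\|\Delta z\|$ and $\gamma\le\frac12$, and apply Gr\"onwall's lemma. The last assertion follows by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{Ilem}
If $c_1$ is small enough, then
\[
I\le\frac\mu2\|\nabla w\|^2+C(m+\|z\|_{H^2})Y+C\|z\|_{H^2}^2+Cm\delta .
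\]
\end{lemma}

\begin{proof}
\textbf{The terms $I_1$ and $I_2$.} By \eqref{ap1} and \eqref{ap4}, $|I_1|\lesssim m(Y+\delta)$. By \eqref{ap2},
\[
e^\chi\xi=-\e Sv+O(\e^2m),\qquad e^\chi-1=\e v\cdot(U+V)+O(\e^2a).
\]
Insert this in \eqref{Gamma}. The terms of order $\e$ gain another factor $\e$ from the identity $\av{v\,k(y)}=-\e\av{\nabla k(y)}$. Hence $\|\cP\Gamma[z]\|\lesssim\e^2(m\|z\|_{H^1}+a\|z\|_{H^2})$. Since $\lambda\e^2\le\kappa_*$, we get
\[
|I_2|\lesssim mY+\|z\|_{H^2}^2 .
\]

\textbf{The term $I_3$.} We use \eqref{key}, \eqref{coer} and $\cH\le\ell^2Y$. By \eqref{ap2} and \eqref{ap3}, the last three terms of \eqref{key} contribute at most
\[
C\lambda\cH^{1/2}\,\e m\,(\|w\|+\|z\|_{H^1}+\e)\lesssim\sqrt\kappa\,m\,Y^{1/2}(Y^{1/2}+\e)\lesssim m(Y+\delta).
\]
In the first term of \eqref{key} we have $|\nabla\phi(y)|\lesssim a+Z$, and $\|Z\|_{L^6(\nu)}\lesssim\|z\|_{H^2}$. By \eqref{well} and H\"older's inequality, this term contributes at most
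\[
C\lambda\,\ell\|\nabla w\|\big(a\cH^{1/2}+\cH^{1/3}\|z\|_{H^2}\big)\lesssim\|\nabla w\|\big(aY^{1/2}+(Y/\ell)^{1/3}\|z\|_{H^2}\big).
\]
Therefore
\[
|I_3|\le\frac\mu4\|\nabla w\|^2+Cm(Y+\delta)+C\|z\|_{H^2}^2 .
\]

\textbf{The term $\cN$.} It vanishes for $h\le K$, and its first term is nonpositive. For $h>K$ substitute $p=r+\theta\psi$, and recall that $\theta h$, $\beta$ and $h^2\theta'$ are bounded. Then
\begin{align*}
(1-\theta)h|p||U^\e|&\le\tfrac18h|r|^2+C(h|U^\e|^2+|\psi|^2),\\
(\beta-\theta h)|u||\psi|&\le C|\psi||u|,\\
h^2|\theta'\Phi||p|^2&\le\tfrac14h|r|^2+C|\psi|^2,\\
h^2|\theta'\Phi||p||u|&\le\tfrac18h|r|^2+C(\Phi^2|u|^2+|\psi||u|).
\end{align*}
Write $u=U^\e+\bar w+w'$, where $\bar w=\int w\,dx$, so that $|\bar w|\lesssim Y^{1/2}\le1$. By \eqref{ap1} and \eqref{Phib},
\[
\cN-\tfrac12h|r|^2\lesssim\one_{h>K}\big(ah+Z^2+|w'|^2+|\bar w|Z\big).
\]
Now $\nu(\{h>K\})\lesssim\cH$ and $\|w'\|_{L^6}\lesssim\|\nabla w\|$. H\"older's inequality gives
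\begin{align*}
\lambda\int\big(\cN-\tfrac12h|r|^2\big)d\nu
&\lesssim a\lambda\cH+\lambda\cH^{2/3}\big(\|z\|_{H^2}^2+\|\nabla w\|^2\big)+\lambda\cH^{5/6}Y^{1/2}\|z\|_{H^2}\\
&\lesssim aY+(Y/\ell)^{2/3}\big(\|z\|_{H^2}^2+\|\nabla w\|^2\big)+(Y/\ell)^{1/3}Y\|z\|_{H^2}.
\end{align*}
For small $c_1$, the resulting coefficient of $\|\nabla w\|^2$ is at most $\mu/4$.
\end{proof}

\subsection{Step 4: Conclusion}
\begin{proof}[Proof of Theorem \ref{thm1}]
Write $F^\e=Me^{\Phi+\Xi}$. Taylor's formula and \eqref{ap2} give
\begin{equation}\label{Xi}
|\Xi|\lesssim|z(y)|+\e^2(1+|v|)^N,\qquad |\Xi|\lesssim1+|v| .
\end{equation}
At $t=0$ we have $z=0$ and $F^\e=n_0M(v-\e W_0)$. Lemma \ref{ent}(i) and \eqref{coer} give $\cH(0)\lesssim H(f_0|F^\e(0))+\e^4$. With \eqref{layer2} and $\lambda\e^4=\kappa\e^2$, this yields $\cE(0)\lesssim\delta$.

Assume \eqref{boot} and integrate the bound of Lemma \ref{Ilem}. By \eqref{Y}, its first term contributes at most $Y(t)/2$. By Lemma \ref{zlem}, its third term contributes at most $C\int_0^tmY$. Hence
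\[
Y(t)\lesssim\delta+\int_0^t(m+\|z\|_{H^2})Y\,d\tau,\qquad 0\le t\le t_* .
\]
The coefficient $m+\|z\|_{H^2}$ has a bounded integral. So $Y\le C_0\delta$ on $[0,t_*]$, with $C_0$ independent of $t_*$. Take $c=c_1/(2C_0)$. Then $\delta\le c\ell$ improves \eqref{boot} by a factor $2$, and by continuity $Y\le C_0\delta$ on $[0,T)$.

The bounds on $w$ in \eqref{main} now follow from \eqref{Y}. Moreover
\[
H(f|Me^\Phi)\lesssim\delta/\lambda\le\delta,\qquad \|z\|_{H^1}^2\lesssim\delta .
\]
By Lemma \ref{ent}(i) and \eqref{Xi}, $H(f|F^\e)\lesssim\delta+\e^4\lesssim\delta$. Finally, Lemma \ref{ent}(ii) gives
\[
\|J-\e^{-1}\av{ve^\Phi}\|_{L^1}\lesssim\e^{-1}(\delta/\lambda)^{1/2}=(\delta/\kappa)^{1/2}.
\]
An integration by parts shows that $\e^{-1}\av{ve^\Phi}=\av{e^\chi(g(y)\e^{-1}\nabla_v\chi-\nabla g(y))}$. This differs from $nW^\e=n(U+V)-\nabla n$ by at most $C(\e+\|z\|_{H^1})$ in $L^1$. Since $\kappa\e^2\le\delta$, the proof is complete.
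\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $n_0=1$, $W_0=0$, $u_0^*=u_0$ and $\kappa_0=\kappa$. Then $U_0=u_0/(1+\kappa)$ and $n=1$. For shear flows, \eqref{KS} reduces to $(1+\kappa)\partial_tU=(\mu+\kappa/2)\Delta U$, whose solution is \eqref{shear}. Theorem \ref{thm1} applies with $\delta=\kappa\e^2$.

System \eqref{ENS} is solved by $\rho=1$, $W=q(t)u_0$, $u=\alpha(t)u_0$, provided that
\[
\e^2q'=\alpha-q,\qquad \alpha'+\mu\alpha=\lambda(q-\alpha),\qquad (q,\alpha)(0)=(0,1).
\]
Here $(\alpha+\kappa q)'=-\mu\alpha$ and $\e^2(\alpha-q)'=-(1+\kappa)(\alpha-q)-\e^2\mu\alpha$. Also $\alpha^2+\kappa q^2\le1$. So $\alpha-q\to0$ for $t>0$, and $(1+\kappa)\alpha(t)\to e^{-\mu t/(1+\kappa)}$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{S4}

Here $\lambda=1$, and we drop the index $\e$ from $h$, $p$ and $u$. By \eqref{energy}, the quantities $H(f^\e|M)$, $\|u\|$, $\int_0^\infty\|\nabla u\|^2$ and $\int_0^\infty\!\int h|p|^2d\nu$ are bounded. The drag $\av{hp}$ is thus bounded in $L^2_tL^1_x$, and $\partial_tu$ is bounded in $L^2(0,T;H^{-3})$. By the Aubin--Lions lemma, along a subsequence $u\to U$ in $L^2(0,T;L^2)$ and in $C_w([0,T];L^2)$ for every $T$.

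\subsection{The limit of the fluid}
\begin{lemma}\label{grad}
Let $\sigma$ be smooth and compactly supported in $[0,\infty)$, and let $G_\sigma=\av{h\sigma(h)p}$. Then $\cP G_\sigma\rightharpoonup0$ in $L^2((0,T)\times\T^d)$.
\end{lemma}

\begin{proof}
The family $G_\sigma$ is bounded in $L^2$, because $h\sigma^2$ is bounded. Let $\zeta(t,x)$ be a divergence-free test field, and put $\Sigma(h)=\int_0^h\sigma$ and $\tilde v=\omega(\sqrt\e v)v$. Lemma \ref{chain} with $B=\e\Sigma(h)\,\tilde v\cdot\zeta$ gives
\[
\int_0^T\!\!\int h\sigma\,p\cdot\nabla_v(\tilde v\cdot\zeta)\,d\nu
=\int_0^T\!\!\int\Big(\e\Sigma\,\tilde v\cdot\partial_t\zeta+\Sigma\,\tilde v\cdot(v\cdot\nabla)\zeta-\e\,\tilde v\cdot\zeta\,h^2\sigma'\,p\cdot(p+u)\Big)d\nu .
\]
The left side is $\iint G_\sigma\cdot\zeta+o(1)$. On the right, the first and third terms are bounded by $C\sqrt\e$, since $\e|\tilde v|\lesssim\sqrt\e$. In the second term we can replace $\tilde v$ by $v$ with an error $o(1)$. Then $\dv\zeta=0$ and \eqref{heq} give
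\[
\int\Sigma\,v\cdot(v\cdot\nabla)\zeta\,d\nu=\e\int h\sigma\;v\cdot\big((p+u)\cdot\nabla\big)\zeta\,d\nu ,
\]
whose time integral is bounded by $C\e$.
\end{proof}

Take $0\le\sigma\le1$ with $\sigma=1$ on $[0,K]$, where $K$ is now arbitrary and large. The entropy bound gives $\int h\one_{h>K}\,d\nu\lesssim1/\log K$, so $\|\av{hp}-G_\sigma\|_{L^2_tL^1_x}\lesssim(\log K)^{-1/2}$. Hence the drag tends to zero against divergence-free test fields, and $U$ is a weak solution of the Navier--Stokes equations with datum $u_0$.

To obtain the energy inequality, choose $\sigma_j\in C_c^\infty(0,\infty)$ with $0\le\sigma_j\uparrow1$. Define $\eta_j$ by $h\eta_j''=\sigma_j$ and $\eta_j(1)=\eta_j'(1)=0$. Then $0\le\eta_j\uparrow\eta$, and $\eta_j$ is affine for large $h$. Lemma \ref{chain} and conservation of mass give
\[
\frac d{dt}\int\eta_j(h)\,d\nu=-\int h\sigma_j\,p\cdot(p+u)\,d\nu\ge-\int h|p|^2d\nu-\int G_{\sigma_j}\cdot u\,dx .
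\]
Subtracting this from \eqref{energy}, we find
\[
\tfrac12\|u(t)\|^2+\mu\int_0^t\|\nabla u\|^2\le\tfrac12\|u_0^\e\|^2+\int(\eta-\eta_j)(f_0^\e/M)\,d\nu+\int_0^t\!\!\int G_{\sigma_j}\cdot u\,dx .
\]
The last term tends to zero with $\e$, by Lemma \ref{grad} and the strong convergence of $u$. The middle term tends to $\int(\eta-\eta_j)(f_0/M)\,d\nu$, which vanishes as $j\to\infty$. So $U$ is a Leray solution.

\subsection{The limit of the particles}
For divergence-free $\bar U\in L^2(0,T;L^2)$ and bounded $k$, let $\cS_{\bar U}k$ be the unique solution in $L^\infty_{t,x}\cap L^2_tH^1_x$ of $\partial_tn+\bar U\cdot\nabla n=\Delta n$ with datum $k$. It obeys the maximum principle, and the energy estimate gives
\begin{equation}\label{stab}
\|\cS_{\bar U}k-\cS_Uk\|_{L^\infty(0,T;L^2)}\le\|k\|_{L^\infty}\|\bar U-U\|_{L^2(0,T;L^2)} .
\end{equation}
The map $\cS_U$ is an $L^1$ contraction, so it extends to $L^1$. Let $h_0=f_0/M$ and $n=\cS_U\av{h_0}$. Since $\av{h_0}$ has finite entropy, the square roots of the solutions with truncated data are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$. These solutions are therefore bounded in $L^2_tL^{3/2}_x$. As $U\in L^2_tL^3_x$, the function $n$ solves $\partial_tn+\dv(nU)=\Delta n$ in distributions.

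Fix a smooth positive function $h_*(x,v)$ which is constant for large $|v|$, and a smooth divergence-free field $\bar U$ on $[0,T]\times\T^d$. Until we let $\e\to0$, the constants in $O(\cdot)$ may depend on $h_*$, $\bar U$ and $T$. Put $n_*=\av{h_*}$ and $\bar n=\cS_{\bar U}n_*$, and let $\bar S$ be the symmetric gradient of $\bar U$. Define
\[
\Psi(s)=\log\frac{e^{sL}h_*}{n_*},\qquad
\Phi_0=\log\bar n(y)+\omega(\sqrt\e v)\Big(\e v\cdot\bar U-\frac{\e^2}2v\cdot\bar Sv\Big),\qquad \Phi=\Phi_0+\Psi(t/\e^2).
\]
By Mehler's formula, $\Psi$ and $\nabla_v\Psi$ are bounded, and $\Psi$, $\nabla_x\Psi$, $\nabla_v\Psi$ are $O(e^{-s})$. Also $\partial_s\Psi=L\Psi+|\nabla_v\Psi|^2$.

Let $(\psi_0,\cR_0)$ and $(\psi,\cR)$ be associated with $\Phi_0$ and $\Phi$ by \eqref{psiR}. The proof of \eqref{ap3}, with $V=0$ and without $\chi_3$, uses only the equation for the density. It gives $\psi_0=O(1)$ and $\cR_0=O(\e)$. Hence
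\begin{equation}\label{Rsmall}
\cR=\cR_0+\e^{-1}\big(v\cdot\nabla_x\Psi-(2\psi_0+\bar U)\cdot\nabla_v\Psi\big)=O(\e+\e^{-1}e^{-t/\e^2}),
\end{equation}
so that $\int_0^T\!\int|\cR|\,d\nu\to0$. For small $\e$ we have $e^\Phi\le C_*:=2(\max h_*)^2/\min h_*$. This bound does not depend on $\bar U$.

We compare $h$ and $e^\Phi$ in Le Cam's distance
\[
X(t)=\int\frac{(h-e^\Phi)^2}{h+e^\Phi}\,d\nu=\int e^\Phi\,\Theta(k)\,d\nu,\qquad k=he^{-\Phi},\qquad \Theta(k)=k-3+\frac4{k+1}.
\]
Note that $|\Theta-k\Theta'|\le3$ and $0\le k^2\Theta''\le2$. Apply Lemma \ref{chain} to $B=e^\Phi\Theta(he^{-\Phi})-h$, use \eqref{defect}, and integrate by parts in $v$. Since $\e^{-1}\nabla_vk=k(p-\psi+u-\bar U)$, we obtain
\begin{align*}
X'&=\int e^\Phi\Big((\Theta-k\Theta')\cR-k^2\Theta''\,(p-\psi)\cdot(p-\psi+u-\bar U)\Big)d\nu\\
&\le C_*\Big(3\int|\cR|\,d\nu+\|u-\bar U\|^2\Big).
\end{align*}
Only the reference density multiplies $|u-\bar U|^2$ here. This is why the dimension plays no role.

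As $\e\to0$, we have $e^{\Phi(0)}\to h_*$ in $L^1(\nu)$, and $e^\Phi\to\bar n$ in $L^1(\nu)$ uniformly on $[\tau,T]$. Moreover,
\[
X\le\|h-e^\Phi\|_{L^1(\nu)},\qquad \|h-e^\Phi\|_{L^1(\nu)}^2\le X\int(h+e^\Phi)\,d\nu .
\]
With \eqref{Rsmall}, it follows that
\[
\limsup_{\e\to0}\sup_{[\tau,T]}\|h-\bar n\|_{L^1(\nu)}^2\le\Big(\int(h_0+h_*)\,d\nu\Big)\Big(\|h_0-h_*\|_{L^1(\nu)}+C_*\|U-\bar U\|^2_{L^2(0,T;L^2)}\Big).
\]
Let first $\bar U\to U$ in $L^2(0,T;L^2)$, using \eqref{stab}. Then let $h_*\to h_0$ in $L^1(\nu)$, using the $L^1$ contraction. We conclude that $\sup_{[\tau,T]}\|h-n\|_{L^1(\nu)}\to0$. Since $U$ determines $n$, the last assertion of Theorem \ref{thm2} also follows.\qed

\appendix
\section{Proof of Proposition \ref{prop2d}}\label{SA}

Global results for related two-dimensional systems can be found in \cite{Liao}. We give the estimates because we need decay in time. System \eqref{KS} is uniformly parabolic, and local smooth solutions are obtained by the usual iteration. It suffices to bound all Sobolev norms. We write $\kappa$ for $\kappa_0$, and all time norms are taken over the whole interval of existence.

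\smallskip\noindent\textbf{Step 1: Energy estimates.} The density stays between $\min n_0$ and $\max n_0$, and $\|n-1\|$ decays exponentially. Since $\partial_t\varrho+\dv(\varrho U-\nabla\varrho)=0$, we have $\int\varrho U=0$ and
\[
\frac12\frac d{dt}\int\varrho|U|^2+\int\big(\mu|\nabla U|^2+\kappa n|A|^2\big)=0 .
\]
By Poincar\'e's inequality, $\|U\|$ decays exponentially and $U\in L^2_tH^1_x$. Next,
\[
\frac12\frac d{dt}\|\nabla n\|^2+\|\Delta n\|^2\le\|\nabla U\|\|\nabla n\|_{L^4}^2\lesssim\|\nabla U\|\|\Delta n\| .
\]
So $\nabla n\in L^\infty_tL^2_x\cap L^2_tH^1_x$. Ladyzhenskaya's inequality then shows that
\[
B(t):=\|\partial_tn\|^2+\|\nabla n\|_{L^4}^4+\|U\|_{L^4}^4
\]
is integrable in time.

\smallskip\noindent\textbf{Step 2: Higher norms.} With $\bar\mu=\mu+\kappa n/2$, the momentum equation is
\[
\varrho\,\partial_tU-\bar\mu\Delta U+\nabla P=N,\qquad N=-\varrho U\cdot\nabla U+\kappa(\nabla n\cdot\nabla)U+\kappa A\nabla n .
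\]
Let $X$ be a divergence-free solution of $\varrho\,\partial_tX-\bar\mu\Delta X+\nabla\Pi=G$. Testing with $-\Delta X$ gives $\|\Delta X\|\lesssim\|\partial_tX\|+\|G\|$. Testing with $\partial_tX$ and using $\|\nabla X\|_{L^4}^2\lesssim\|\nabla X\|\|\Delta X\|$, we then obtain
\begin{equation}\label{lin}
\frac d{dt}\int\bar\mu|\nabla X|^2+c\big(\|\partial_tX\|^2+\|\Delta X\|^2\big)\lesssim\|G\|^2+B\|\nabla X\|^2 .
\end{equation}
Take $X=U$. Since $\|N\|^2\lesssim B^{1/2}\|\nabla U\|\|\Delta U\|$, Gr\"onwall's lemma gives the case $k=1$ of
\begin{equation}\label{ind}
U\in L^\infty_tH^k_x\cap L^2_tH^{k+1}_x,\qquad \partial_tU\in L^2_tH^{k-1}_x .
\end{equation}

Assume \eqref{ind} for some $k\ge1$. As $H^{k+1}$ is an algebra, the equation for $n$ and Gr\"onwall's lemma give $\nabla n\in L^\infty_tH^{k+1}_x\cap L^2_tH^{k+2}_x$. Apply \eqref{lin} to $X=\partial^\alpha U$ with $|\alpha|\le k$, for which
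\[
G=\partial^\alpha N-[\partial^\alpha,\varrho]\partial_tU+[\partial^\alpha,\bar\mu]\Delta U .
\]
The commutators are in $L^2_{t,x}$ by \eqref{ind}, and
\[
\|N\|_{H^k}\lesssim(\|U\|_{H^{k+1}}+\|\nabla n\|_{H^{k+1}})\|\nabla U\|_{H^k}.
\]
Gr\"onwall's lemma gives \eqref{ind} for $k+1$. The solution is therefore global, with all Sobolev norms bounded.

\smallskip\noindent\textbf{Step 3: Decay.} Interpolating with Step 1, all spatial derivatives of $(n-1,U)$ decay at a common exponential rate. The map $X\mapsto\cP(\varrho X)$ is invertible on divergence-free fields in $H^k$, uniformly in time. The equations then give the same decay for the time derivatives.\qed

\begin{thebibliography}{99}

\bibitem{Bl} A. Blaustein, Diffusive limit of the Vlasov--Poisson--Fokker--Planck model: quantitative and strong convergence results, \emph{SIAM J. Math. Anal.} 55 (2023).

\bibitem{BES} D. Bresch, E. H. Essoufi and M. Sy, Effect of density dependent viscosities on multiphasic incompressible fluid models, \emph{J. Math. Fluid Mech.} 9 (2007).

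\bibitem{BGZ} D. Bresch, V. Giovangigli and E. Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part I. Well posedness for zero Mach number systems, \emph{J. Math. Pures Appl.} 104 (2015).

\bibitem{CCK} J. A. Carrillo, Y.-P. Choi and T. K. Karper, On the analysis of a coupled kinetic-fluid model with local alignment forces, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016).

\bibitem{CKL} M. Chae, K. Kang and J. Lee, Global existence of weak and classical solutions for the Navier--Stokes--Vlasov--Fokker--Planck equations, \emph{J. Differential Equations} 251 (2011).

\bibitem{CJ} Y.-P. Choi and J. Jung, Quantitative light-particle limit for the Vlasov--Fokker--Planck--Navier--Stokes system, arXiv:2601.19110.

\bibitem{DH} D. Dechicha and T. Hmidi, Weak and strong solutions to Vlasov--Fokker--Planck--Navier--Stokes systems with general equilibria, arXiv:2612.15252.

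\bibitem{DL} R. J. DiPerna and P.-L. Lions, On the Fokker--Planck--Boltzmann equation, \emph{Comm. Math. Phys.} 120 (1988).

\bibitem{FLQW} Z. Fang, J. Li, K. Qi and H. Wen, A quantitative hydrodynamic limit for the Vlasov--Fokker--Planck/Navier--Stokes system in the fine particle regime, arXiv:2610.21119.

\bibitem{FQW} Z. Fang, K. Qi and H. Wen, The small Deborah number limit for the fluid-particle flows: incompressible case, arXiv:2610.39204.

\bibitem{FST} M. Fei, L.-Y. Shou and H. Tang, Relaxation limit and asymptotic stability for the Euler--Navier--Stokes equations, arXiv preprint, December 2025.

\bibitem{GJV1} T. Goudon, P.-E. Jabin and A. Vasseur, Hydrodynamic limit for the Vlasov--Navier--Stokes equations. Part I: Light particles regime, \emph{Indiana Univ. Math. J.} 53 (2004), 1495--1515.

\bibitem{GJV2} T. Goudon, P.-E. Jabin and A. Vasseur, Hydrodynamic limit for the Vlasov--Navier--Stokes equations. Part II: Fine particles regime, \emph{Indiana Univ. Math. J.} 53 (2004), 1517--1536.

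\bibitem{GV} T. Goudon and A. Vasseur, On a model for mixture flows: derivation, dissipation and stability properties, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 1--35.

\bibitem{KaSm} A. V. Kazhikhov and Sh. Smagulov, The correctness of boundary-value problems in a diffusion model of an inhomogeneous liquid, \emph{Soviet Phys. Dokl.} 22 (1977).

\bibitem{LW} J. Li and H. Wen, Global hydrodynamic limit of the incompressible Navier--Stokes/Vlasov--Fokker--Planck system with large data, arXiv:2610.25696.

\bibitem{Liao} X. Liao, A global existence result for a zero Mach number system, \emph{J. Math. Fluid Mech.} 16 (2014).

\bibitem{SR} L. Saint-Raymond, \emph{Hydrodynamic Limits of the Boltzmann Equation}, Lecture Notes in Math. 1971, Springer, 2009.

\bibitem{Yau} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, \emph{Lett. Math. Phys.} 22 (1991).

\end{thebibliography}

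\end{document}
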